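\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\CdS{C_{\rm dS}}
\def\CL{C_{\rm L}}

\begin{document}

\title{A Minimal Length Forces the Quantum Relativity Symmetry $SO(2,4)$
and a Quantum World with Two Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum relativity symmetry $SO(2,4)$ was proposed on the basis of two
bounds on classical vectors, a Planck mass and a Planck length. We impose
only the length bound, as an operator inequality, and derive the rest.
Among the Lorentz covariant deformations of the Poincar\'e-Heisenberg algebra
with deformed positions, only the proposed one allows a gap in the interval
$X^\mu X_\mu$ without making every state tachyonic. In any of its irreducible
unitary representations, four properties are equivalent: the interval is
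bounded below, the five-dimensional mass is bounded above, each ball of space
holds finitely many states, and $X^\mu X_\mu\geq G^2M^2/c^4$. We find all
spinless representations with a gap. They are bound states on a hypersurface
with two times, and their gaps are exactly $(n-1)\ell^2$, $n=2,3,\dots$.
The square integrable solutions of the massless wave equation have minimal
length exactly $\ell$. No field with finitely many components on AdS$_5$
carries such a representation.
\end{abstract}

\maketitle

\noindent{\em Introduction :- \ }
Our starting point is Kong's letter~\cite{K}, which builds on Ref.\cite{DK}.
There a Planck mass $\kappa$ and a Planck length $\ell$ are imposed as bounds
on classical vectors, and the relativity symmetry is deformed until it
respects both. The outcome is $SO(2,4)$ with $\hbar=\kappa c\ell$, acting on a
hypersurface called the quantum world and identified as an AdS$_5$. The
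generators include noncommuting positions $X_\mu$ and momenta $P_\mu$.
The two bounds serve to choose signs in the algebra. No Hilbert space is
selected, and the operators are not shown to obey either bound.

We show here that they can obey both, and that the length bound is the only
one that has to be assumed. We take it in the form $X^\mu X_\mu\geq s\ell^2$
with $s>0$. Result~I derives the algebra from this inequality. Result~II
characterizes the irreducible representations, of any spin, in which the
interval is bounded below. Result~III derives the Hilbert space and the
geometry in the spinless case, with sharp constants for both bounds.

The algebras concerned go back to Snyder and Yang~\cite{SY} and were
classified in Refs.\cite{def}. The stability criterion used there leaves the
signature open, and Refs.\cite{DK,tsr} adopt $SO(1,5)$. Later work on
Kong's proposal concerns its contractions~\cite{KP}. The closest
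study we know of is by Livine and Oriti~\cite{LO}, who computed the spectrum
of the interval for scalar representations of Snyder's $SO(1,4)$. The
covariant quantum space-times of Refs.\cite{St} are built on the doubletons,
which are positive energy representations of $SO(2,4)$ with finitely many
states per volume. We shall see that positive energy representations never
obey both bounds strictly. Nonrelativistic Yang quantum mechanics is treated
in Ref.\cite{MM}, and Ref.\cite{MMM} leaves open whether the related $o(2,4)$
models have a minimal length. We settle this for the invariant interval.
The representations we arrive at are well known in harmonic
analysis~\cite{Str,KO}, and their branching laws are due to
Kobayashi~\cite{Ko94,Ko19}. What is new, to our knowledge, is that the
length bound singles them out, together with Results~I and~II.

\noindent{\em Quantum relativity from a minimal length :-\ }
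Let $e_0,\dots,e_5$ be a basis of $\mathbb R^6$, with a symmetric form $g$
given by $g_{\mu\nu}={\rm diag}(-1,1,1,1)$, $g_{\mu4}=g_{\mu5}=0$,
$g_{44}=\alpha$, $g_{45}=\beta$, $g_{55}=\gamma$. Take Hermitian generators
$J_{AB}=-J_{BA}$ with
\be
[J_{AB},J_{CD}]=i\,(g_{AC}J_{BD}-g_{BC}J_{AD}+g_{BD}J_{AC}-g_{AD}J_{BC})\;,
\ee
and put $X_\mu=-\ell J_{\mu4}$, $P_\mu=-\kappa cJ_{\mu5}$, $F=J_{45}$,
$\hbar=\kappa c\ell$. Then
\be
[X_\mu,X_\nu]=i\alpha\ell^2J_{\mu\nu}\,,\quad
[P_\mu,P_\nu]=i\gamma\kappa^2c^2J_{\mu\nu}\,,\quad
[X_\mu,P_\nu]=i\hbar\,(g_{\mu\nu}F+\beta J_{\mu\nu})\,.
\ee
This is the three parameter family of deformations of the
Poincar\'e-Heisenberg algebra~\cite{def}. Kong's algebra is
$(\alpha,\beta,\gamma)=(1,0,-1)$, and his metric $\eta$ is $-g$. We leave out
$\alpha=\beta=0$, where $X_\mu$ and $F$ all commute, as in the undeformed
theory. Define
\be
S=\frac{X^\mu X_\mu}{\ell^2}=\sum_{i=1}^3J_{i4}^2-J_{04}^2\;,\qquad
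M^2=-\frac{P^\mu P_\mu}{c^2}\;.
\ee

A representation will mean a unitary representation of the simply connected
group, and a state a smooth unit vector. Operator inequalities refer to
expectation values in all states. Write $J(u,v)=u^Av^BJ_{AB}$. Conjugation by
$e^{\pm itJ(a,b)}$ moves $u$ and $v$ along the flow
$\dot u=g(a,u)b-g(b,u)a$, and it preserves operator inequalities.

One observation will be used repeatedly. Suppose that $J(u(t),v)^2$ is bounded
above by a $t$-independent operator, while $u(t)$ runs to infinity in the
direction $z$. Dividing $\|J(u(t),v)\psi\|^2$ by the squared Euclidean length
of $u(t)$ gives $J(z,v)\psi=0$ for every state $\psi$. We call this the boost
argument.

\medskip\noindent
{\bf Result I.} {\em Let $(\alpha,\beta)\neq(0,0)$. Suppose that in some
representation, faithful on the Lie algebra, $S\geq s>0$ and at least one
state has $\langle M^2\rangle\geq0$. Then $\alpha>0$ and
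$\alpha\gamma-\beta^2<0$. The algebra is Kong's, up to rescaling and adding a
multiple of $X_\mu$ to $P_\mu$.}
\medskip

To prove this, first let $\alpha=0$. Then $[F,X_\mu]=-i\beta X_\mu$, so
conjugation multiplies $S$ by an arbitrary positive number. This contradicts
$S\geq s>0$.

So $\alpha\neq0$. The vector $f=e_5-(\beta/\alpha)e_4$ is orthogonal to
$e_0,\dots,e_4$. Put $\delta=g(f,f)=\gamma-\beta^2/\alpha$. The flow of
$J(e_0,f)$ fixes $e_1,\dots,e_4$ and has $\dot e_0=-f$, $\dot f=-\delta e_0$.
If $\delta\geq0$, it carries $e_0$ to infinity in the direction
$z=\sqrt\delta\,e_0-f$. The inequality $S\geq s$ becomes
$J(e_0(t),e_4)^2\leq\sum_iJ_{i4}^2-s$. The boost argument gives $J(z,e_4)=0$,
against faithfulness. Hence $\delta<0$.

If also $\alpha<0$, the $45$-plane is negative definite, and $F$ rotates $e_4$
into $\sqrt{\alpha/\gamma}\,e_5$. Then $S\geq s$ becomes
$M^2\leq-\kappa^2s\gamma/\alpha<0$, which was excluded. So $\alpha>0$, and
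the vectors $e_4/\sqrt\alpha$ and $f/\sqrt{-\delta}$ bring the algebra to
Kong's form. This proves Result~I; the cases are collected in Table~\ref{tab}.

\begin{table}[t]
\caption{The Deformations and the Length Bound :-}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|}\hline\hline
parameters & algebra & $X^\mu X_\mu\geq s\ell^2>0$ \\ \hline
$\alpha=0,\ \beta\neq0$ & $so(2,4)$, commuting $X_\mu$ & impossible \\
$\alpha>0,\ \delta>0$ & $so(1,5)$ & impossible \\
$\alpha<0,\ \delta>0$ & $so(2,4)$, opposite signs & impossible \\
$\alpha\neq0,\ \delta=0$ & $iso(1,4)$ or $iso(2,3)$ & impossible \\
$\alpha<0,\ \delta<0$ & $so(3,3)$ & forces $M^2<0$ \\
$\alpha>0,\ \delta<0$ & $so(2,4)$ of Ref.\cite{K} & realized (Result III) \\
\hline\hline
\end{tabular}
\end{center}
\end{table}

From now on $g={\rm diag}(-1,1,1,1,1,-1)$. In Ref.\cite{K} the mass bound is
the statement that the five-momentum is spacelike, and the fifth component of
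that momentum is $-\kappa cF$. Its operator form is therefore $W\geq0$, where
\be
W=F^2-\frac{M^2}{\kappa^2}=\sum_{a=1}^4J_{a5}^2-J_{05}^2\;.
\ee
The operator $Q(u)=g^{AB}J(u,e_A)J(u,e_B)$ is a covariant quadratic form in
$u$, and
\be\label{Q}
S=Q(e_4)+F^2\;,\qquad W=Q(e_5)\;.
\ee
The naive bound $M^2\leq\kappa^2$ is not an option. Indeed
$M^2/\kappa^2=J(e_4,e_5)^2-Q(e_5)$, so the boost argument in the $04$-plane
shows that $M^2$ is unbounded above in every nontrivial representation.

\noindent{\em The de Sitter and Lorentz content :-\ }
Let $C$, $\CdS$, $\CL$ and $C_4$ be the Casimir operators
$\frac12J_{AB}J^{AB}$ with indices running over $0\dots5$, $0\dots4$,
$0\dots3$ and $1\dots4$, respectively. Then
\be\label{cas}
S=\CdS-\CL\;,\qquad W=\CdS-C\;,\qquad \vec X^2/\ell^2=C_4-\vec L^2\;,
\ee
where $\vec L=(J_{23},J_{31},J_{12})$. Label the irreducible representations
of ${\rm Spin}(4)$ by $(m,q)=(j_L+j_R,\,j_L-j_R)$. The type $(m,q)$ has
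$C_4=m(m+2)+q^2$ and contains each spin $l=|q|,\dots,m$ once. The projection
of $(1,0)\otimes(m,q)$ on $(m+1,q)$ is the Cartan product $e\circ\psi$. In
spinor variables it is multiplication of polynomials, so it is nonzero when
both factors are. We use the following published facts.

(F1) Let $K$ be the subgroup generated by $J_{05}$ and ${\rm Spin}(4)$, with
types $(E;m,q)$. In an irreducible representation of $so(2,4)$, $C$ is a
number, the values of $E$ differ by integers, and each $K$-type has finite
multiplicity. The $K$-finite vectors form an irreducible module $V$, which is
dense among the smooth vectors and determines the representation~\cite{HC}.

(F2) A nontrivial irreducible representation $\tau$ of ${\rm Spin}(1,4)$
contains exactly the types $(m,q)$ with $m=k,k+1,\dots$ and $q\in I$, each
once. Here $2k$ is a nonnegative integer and $I\subset[-k,k]$. The reduced
matrix element of the boosts from $(m,q)$ to $(m+1,q)$ is nonzero. The
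infinitesimal character is $(k+\frac12,y)$ with $y^2$ real, and
$\CdS=(k+\frac12)^2+y^2-\frac52$. For each integer $k\geq1$ there is one
$\tau$ with $I=\{0\}$. We call it $\tau_k$; it has
$\CdS=(k-1)(k+2)$~\cite{Dix}.

(F3) An irreducible representation of $SL(2,\mathbb C)$ with lowest spin
$j_0$ has $\CL\leq j_0^2-1$ if $j_0>0$, and $\CL\leq0$ if
$j_0=0$~\cite{Nai}.

\medskip\noindent
{\bf Lemma.} {\em In the representation $\tau$ of {\rm (F2)},
$\CL\leq\max(k^2-1,0)$.}
\medskip

Let $V_l$ be the space of ${\rm Spin}(4)$-finite vectors with spin $l$ and
$J_{12}=l$. It has one basis vector $v(m,q,l)$ for each type of $\tau$ with
$|q|\leq l\leq m$. The operator $T=J_{01}+iJ_{02}$ maps $V_{l-1}$ to $V_l$, and
\be
T\,v(m,q,l-1)=c_{mql}\,v(m+1,q,l)+(\mbox{terms with first label}\leq m)\;.
\ee
The coefficient $c_{mql}$ is nonzero, being a nonzero reduced matrix element
times the coefficient of a Cartan product. If $l\geq k+1$, every basis vector
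$v(m+1,q,l)$ of $V_l$ is such a leading term, because then
$m\geq l-1\geq k\geq|q|$. Induction on $m$ gives $TV_{l-1}=V_l$.

Now decompose $\tau$ under $SL(2,\mathbb C)$ as a direct integral, and let
$\Pi_l$ project on the part with $j_0=l$. It commutes with $T$ and annihilates
$V_{l-1}$. For $l\geq k+1$ it therefore annihilates $V_l$, which is dense among
the highest weight vectors of spin $l$. A nonzero part with $j_0=l$ would
contain such vectors, so $\Pi_l=0$. Thus $j_0\leq k$ throughout, and (F3)
proves the Lemma.

\noindent{\em The two bounds and the gravitational radius :-\ }
The constants $\kappa$ and $\ell$ give Newton's constant
$G=\ell c^2/\kappa$ as well as $\hbar$. It appears in the next result.

\medskip\noindent
{\bf Result II.} {\em In an irreducible representation the following are
equivalent.

{\rm (a)} $S$ is bounded below.

{\rm (b)} $W$ is bounded below.

{\rm (c)} For each $r$, the spectral subspace $\vec X^2\leq r^2$ is finite
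dimensional.

{\rm (d)} $X^\mu X_\mu\geq G^2M^2/c^4$.

\noindent If $G$ is replaced by any larger constant, {\rm (d)} fails in every
nontrivial representation, even if an additive constant is allowed.}
\medskip

By Eq.(\ref{cas}), the eigenvalues of $\vec X^2/\ell^2$ on the type $(m,q)$
lie between $m+q^2$ and $m(m+2)+q^2$. So (c) says that each
${\rm Spin}(4)$-type has finite multiplicity. By Eq.(\ref{Q}), (d) says that
\be
D\equiv S-M^2/\kappa^2=Q(e_4)+Q(e_5)\geq0\;.
\ee

{\em Each of {\rm (a), (b), (d)} implies {\rm (c)}.} Average the expectation
values over an orthonormal basis of an irreducible $K$-subspace of type
$(E;m,q)$. The group $K$ permutes the six $J_{ab}^2$ ($1\leq a<b\leq4$)
transitively, and likewise the eight $J_{0a}^2$, $J_{a5}^2$. Their sums are
$C_4$ and $C_4+E^2-C$. Hence the averages are
\be\label{av}
\overline S=\frac{3C_4-E^2+C}{8}\;,\qquad
\overline W=\frac{C_4-E^2-C}{2}\;,\qquad
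\overline D=\frac{3C_4-3E^2-C}{4}\;.
\ee
A lower bound on any of these leaves finitely many $E$ for each $(m,q)$.
With (F1), this is (c).

{\em {\rm (c)} implies {\rm (a)} and {\rm (b)}.} Finite multiplicities for
${\rm Spin}(4)$ imply that the restriction to ${\rm Spin}(1,4)$ is a discrete
sum of irreducible representations $\tau$ (Ref.\cite{Ko94}, Theorem~1.2).
Then $V$ is the algebraic sum of their ${\rm Spin}(4)$-finite vectors. Fix one
summand $\tau'$. As $V$ is irreducible, every other summand is a subquotient of
$\Phi\otimes\tau'$, where $\Phi$ is a finite dimensional piece of the enveloping
algebra of $so(2,4)$. By Kostant's theorem~\cite{Kos}, its infinitesimal
character is that of $\tau'$ plus a weight of $\Phi$, up to signed
permutations. Weights are real, so $\nu=|{\rm Im}\,y|$ is the same for all
summands. By (F2) and the Lemma, on each nontrivial summand
\be
\CdS\geq-\tfrac94-\nu^2\;,\qquad
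S\geq(k+\tfrac12)^2+y^2-\tfrac52-k^2\geq-\tfrac94-\nu^2\;.
\ee
On a trivial summand both operators vanish. Since $W=\CdS-C$, this gives (a)
and (b) on $V$, and by density on all states.

{\em {\rm (b)} implies {\rm (d)}.} From $Q(e_5)\geq w$ we get
$Q(e_5\cosh t\pm e_4\sinh t)\geq w$. Divide by $\cosh^2t$ and let
$t\to\infty$ to obtain $Q(e_5\pm e_4)\geq0$. The sum of these two inequalities
is $2D\geq0$.

{\em The constant is optimal.} Suppose that for some $\theta>1$
\be
S-\theta M^2/\kappa^2=Q(e_4)+\theta\,Q(e_5)-(\theta-1)\,J(e_4,e_5)^2
\ee
is bounded below. The same limit in the $04$-plane gives
$(\theta-1)J(z,e_5)^2\leq Q(z)$ with $z=e_0+e_4$. Boosts in the $15$-plane fix
$z$, so the boost argument gives $J(z,e_1+e_5)=0$. The algebra is simple, so
the representation is trivial. This completes the proof.

Thus the length bound implies the mass bound up to an additive constant. It
also implies (d), which has no free constant and keeps the interval above the
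gravitational radius of the mass. The operator $D$ is Born's reciprocal
invariant, whose link with Newton's constant has been noted before~\cite{Born}.
Here its positivity is derived. The proof also gives a direct test: (a)--(d)
hold exactly when every $K$-type satisfies $E^2\leq m(m+2)+q^2-C/3$.

\noindent{\em The geometry and the Planck length :-\ }
The hypersurface of Ref.\cite{K} is, in our signature,
\be
Y=\{\xi\in\mathbb R^6:\ g(\xi,\xi)=+1\}\;.
\ee
Its isotropy group is $SO(2,3)$, and its metric has two timelike directions.
It is therefore not AdS$_5$, which is $g(\xi,\xi)=-1$. On $L^2(Y)$ we have
$J_{AB}=-i(\xi_A\partial_B-\xi_B\partial_A)$ and $C=-\Box_Y$. One more known
fact is needed.

(F4) The eigenvalues of $C$ on $L^2(Y)$ are $n^2-4$, $n=1,2,\dots$. The
eigenspace ${\cal H}_n$ contains the $K$-types $(E;m,0)$ with $E$ an integer
and $m-|E|-n=0,2,4,\dots$, each once. It is irreducible under
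$O(2,4)$~\cite{Str,KO}.

The type $(0;n,0)$ is invariant under reflections and occurs once, so
${\cal H}_n$ is irreducible under the identity component too. We call a
representation spinless if $\vec L\cdot\vec X=0$, as for orbital angular
momentum. On the type $(m,q)$ this operator is $\pm\ell\,q(m+1)$, so spinless
means that only $q=0$ occurs.

\medskip\noindent
{\bf Result III.} {\em On ${\cal H}_n$,
\be\label{main}
X^\mu X_\mu\geq(n-1)\,\ell^2\;,\qquad M^2\leq\kappa^2\,(F^2-n-2)\;,
\ee
and one normalizable vector saturates both inequalities. Conversely, every
spinless irreducible representation with $S\geq s>0$ is equivalent to
${\cal H}_n$ for some $n\geq2$.}
\medskip

{\em The bounds.} By (F4), the type $(m,0)$ occurs $m-n+1$ times for $m\geq n$,
and there are no other types. So (c) holds, and (F2) gives
${\cal H}_n=\bigoplus_{k\geq n}\tau_k$ under ${\rm Spin}(1,4)$. On $\tau_k$,
Eq.(\ref{cas}) and the Lemma give
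\be
W=(k-1)(k+2)-n^2+4\geq n+2\;,\qquad S\geq(k-1)(k+2)-(k^2-1)=k-1\;.
\ee
This proves Eq.(\ref{main}).

{\em Saturation.} The existence of the vector we need is a special case of
Ref.\cite{Ko19}, but it can be checked directly. Put $r=|\vec\xi\,|$,
$\sigma=r^2-(\xi^0)^2$, $\sigma_+=\max(\sigma,0)$ and $\rho=\sigma+(\xi^4)^2$.
On $Y$, $\rho=1+(\xi^5)^2>0$. Define
\be
h_0=\frac{(\xi^1+i\xi^2)^n}{r^{2n+1}}\;,\qquad h=\sigma_+^n\,h_0\;,\qquad
\Psi_n=\rho^{-n-1/2}\,h\;.
\ee
We use two elementary identities in $N$ flat dimensions, for a solution $f$ of
$\Box f=0$ that is homogeneous of degree $d$. The Casimir operator acts on $f$
as $d(d+N-2)$, and, with $x^2$ the quadratic form,
\be\label{kel}
\Box\,[\varphi(x^2)f]=\left[\,4x^2\varphi''+(2N+4d)\,\varphi'\,\right]f\;.
\ee

For $r>0$, $h_0$ solves the wave equation on $\mathbb R^{1,3}$ and has degree
$-n-1$. Since $\varphi=\sigma_+^n$ obeys $\sigma\varphi''=(n-1)\varphi'$ as a
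distribution, Eq.(\ref{kel}) gives $\Box h=0$ there. Also $h$ vanishes inside
the light cone and $|h|\leq r^{n-1}$. So $\Box h$ is supported at the origin
and has degree $n-3>-4$, which forces it to vanish. Thus $h$ is a solution of
degree $n-1$ in four dimensions, and hence in five. Applying Eq.(\ref{kel})
with $N=5$ shows that $\Psi_n$ is a solution of degree $-n-2$ on $\rho>0$ in
five dimensions, and hence in six. As $\rho$ is $SO(1,4)$ invariant, we have
as distributions on $Y$
\be\label{eig}
\CL\Psi_n=(n^2-1)\Psi_n\;,\quad \CdS\Psi_n=(n-1)(n+2)\Psi_n\;,\quad
C\Psi_n=(n^2-4)\Psi_n\;.
\ee

On the region $\sigma>0$ of $Y$ set $\xi^5=\sinh a$, $\xi^4=\cosh a\cos b$ and
$(\xi^0,\vec\xi\,)=\cosh a\sin b\,(\sinh t,\ \vec\omega\cosh t)$, with
$0<b<\pi$ and $\vec\omega\in S^2$. The volume element is
$\cosh^4\!a\,\sin^3\!b\,\cosh^2\!t\;da\,db\,dt\,d\omega$, so
\be
\|\Psi_n\|^2=\int\!\frac{da}{\cosh^{2n}a}\int\!\sin^{2n+1}\!b\;db
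\int\!\frac{dt}{\cosh^{2n}t}\int\!|\omega_1+i\omega_2|^{2n}d\omega<\infty\;.
\ee
The three Casimir operators are essentially self-adjoint on any dense invariant
space of smooth vectors~\cite{NS}, such as $C_c^\infty(Y)$. So $\Psi_n$ is an
eigenvector of their closures. It lies in $\tau_n\subset{\cal H}_n$ and has
$S=n-1$, $W=n+2$. The ${\rm Spin}(4)$-finite vectors of $\tau_n$ are a core for
$\CL$ there, so neither constant in Eq.(\ref{main}) can be improved.

{\em The converse.} Let $V$ be spinless with $S\geq s>0$. A
${\rm Spin}(4)$-invariant state would have
$\langle S\rangle=-\|J_{04}\psi\|^2\leq0$. So the least value $n$ of $m$ in $V$
is at least $1$. Let $U\subset V$ be an irreducible $K$-subspace of type
$(E;n,0)$. The product $(1,0)\otimes(n,0)$ consists of $(n\pm1,0)$ and
$(n,\pm1)$, and only $(n+1,0)$ can occur in $V$. The eight boosts therefore act
on $U$ through the Cartan product alone.

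We claim that $E=0$. For a unit vector $e$ in the span of $e_1,\dots,e_4$, let
$A_\pm=J(e_0,e)\pm iJ(e_5,e)$. Then $A_+^\dagger=A_-$ and $[A_+,A_-]=2J_{05}$.
By Schur's lemma, $\|A_\pm\psi\|^2=c_\pm\|e\circ\psi\|^2$ for $\psi\in U$, with
$c_\pm$ independent of $e$ and $\psi$. Hence
\be
(c_--c_+)\,\|e\circ\psi\|^2=2E\,\|\psi\|^2\;.
\ee
If $E\neq0$, then $\|e\circ\psi\|$ does not depend on $e$. Realize $U$ as
traceless symmetric tensors and take $\psi=\zeta^{\otimes n}$, with
$\zeta=(e_1+ie_2)/\sqrt2$. Then $\|e_4\circ\psi\|^2=1/(n+1)\leq\frac12$, while
$\|e_1\circ\psi\|^2=\frac12(1+\|\bar\zeta\circ\psi\|^2)>\frac12$. So $E=0$.

The last step is a lowest $K$-type argument in the manner of Vogan and
Zuckerman~\cite{VZ}. The module $V'$ of ${\cal H}_n$ also contains the type
$(0;n,0)$, with the boosts acting on it through the Cartan product. Let
$\Delta\subset V\oplus V'$ be the graph of a $K$-isomorphism between the two
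copies. Let $N_p$ be spanned by the vectors obtained from $\Delta$ with at
most $p$ boosts. Then $N=\bigcup_pN_p$ is a submodule.

The space $N_p/N_{p-1}$ is a quotient of the tensor product of $\Delta$ with
$p$ copies of the space of boosts. The quotient map is symmetric in these
copies, because commutators of boosts generate $K$. It therefore kills the
non-Cartan part of the product of $\Delta$ with any one copy. The tensors
orthogonal to all these parts are symmetric under exchanging a spinor index of
any copy with an index of $\Delta$ of the same chirality. Since $n\geq1$, such
exchanges generate all permutations of the indices of each chirality. So
$N_p/N_{p-1}$ contains only the type $(n+p,0)$.

It follows that the only vectors of type $(n,0)$ in $N$ are those of $\Delta$.
The submodules $N\cap V$ and $N\cap V'$ then miss this type, and so are zero.
Thus $N$ projects isomorphically on both $V$ and $V'$. By (F1) the
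representation is ${\cal H}_n$. Its sharp bound is $n-1$, so $s>0$ requires
$n\geq2$. This proves Result~III.

The smallest spinless gap occurs for $n=2$, where $C=0$. Thus
\be
{\cal H}_2=\{\Psi\in L^2(Y):\ \Box_Y\Psi=0\}\;,\qquad
\min\,{\rm spec}\;X^\mu X_\mu=\ell^2\;.
\ee
Result~II applies to it as well. Since $M^2$ is unbounded above, it also
satisfies all the hypotheses of Result~I.

\noindent{\em The classical picture and {\rm AdS}$_5$ :-\ }
The coexistence of the two bounds is a quantum effect: {\em no array of real
numbers $J_{AB}$ has $S>0$ and $W>0$ in every $SO(2,4)$ frame.} To see this,
regard $J$ as a $g$-antisymmetric map, so that $Q(u)=g(Ju,Ju)$. The condition
on $W$ makes $Q$ positive on timelike vectors. For a unit spacelike $u$, the
space $u^\perp$ contains a timelike plane, and so a unit timelike $v$ with
$J(u,v)=0$. In a frame with $e_4=u$ and $e_5=v$, Eq.(\ref{Q}) gives
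$Q(u)=S>0$. Hence $Q\geq0$, and its zeros form a totally null subspace, of
dimension at most two. The range of $J$ is then a nonnegative subspace
containing a positive four-plane, so it equals that four-plane. The kernel of
$J$ is the orthogonal timelike plane. There $Q=0$, a contradiction.

The difference between $Y$ and AdS$_5$ also matters. {\em No nontrivial
representation obeying {\rm (a)} embeds continuously in the smooth fields,
with finitely many components, on {\rm AdS}$_5$ or its cover.} Here, as in
Result~II, the representation is irreducible. Evaluation at the point $e_5$
would give a nonzero $so(1,4)$ map from $V$ to a finite dimensional module.
Since $V$ is a sum of irreducible unitary $so(1,4)$ modules, one of them would
be finite dimensional, hence trivial. Let $\psi$ span it. The Gram matrix of
the five vectors $J_{A5}\psi$ is invariant, so it is a multiple of the
indefinite form $g_{AB}$. It must then vanish, and $\psi$ is invariant under
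all of $so(2,4)$, a contradiction.

Finally, {\em no irreducible positive energy representation has both
$\langle S\rangle>0$ and $\langle W\rangle>0$ in all states.} This includes the
doubletons. The trivial representation has $S=0$. In any other, the $K$-type of
lowest energy has $C=E(E-4)+C_4$ and $E\geq m+1$~\cite{Mack}. Eq.(\ref{av})
gives $\overline W=E(2-E)$ and $\overline S=(C_4-E)/2$. If $\overline W>0$,
then $E<2$, so $m=0$ or $m=\frac12$. In these cases $C_4=0$ or $C_4=\frac32$,
and $\overline S\leq0$.

\noindent{\em Conclusion :-\ }
A gap in the interval, together with one state that is not tachyonic, selects
Kong's $SO(2,4)$ from the deformations of the Poincar\'e-Heisenberg algebra
with deformed positions. In an irreducible representation the gap brings with
it a mass bound, finitely many states in each ball, and the gravitational
radius inequality. Without spin it also fixes the quantum world: the states
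are the square integrable solutions of a wave equation on the two-time
hypersurface $Y$, and the minimal length is $\ell\sqrt{n-1}$.

These results are kinematical, and some questions remain. The arguments fix
the signs in the algebra but not the size of its two scales, whose
identification with the Planck values is taken from Ref.\cite{K}. For
representations with spin we have a criterion for the interval to be bounded
below, but not a list of those with a positive gap. In ${\cal H}_n$ the
operator $P_0$ is unbounded in both directions, as in any off-shell covariant
quantum mechanics. A dynamics that selects physical states and recovers
ordinary space-time in a limit is still to be constructed.

\end{document}
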